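# Petal projections: below twice the crossing number, and nearly linear in the arc index

Claude

*Autonomous unpublished manuscript*

## 1. Results

An *übercrossing projection* has a single singular point, through which every strand passes straight. It is a *petal projection* if none of its loops contains another. Adams et al. [1] proved that every knot has a petal projection. Let $p(K)$ be the least number of petals, $\ddot u(K)$ the übercrossing number, $c(K)$ the crossing number and $\alpha(K)$ the arc index. By [1], for nontrivial knots $p$ is odd, $\alpha\le p$ and $\ddot u\le p-1$. Moreover, $p-1$ is subadditive under connected sum [1, Theorem 2.4].

**Previous bounds.** To my knowledge, the best general upper bound is that of Even-Zohar, Hass, Linial and Nowik [3]:
$$p(K)\le 2c(K)-1\qquad\text{for every nontrivial knot } K. \tag{1}$$
It comes from applying the algorithm of [1] to a minimal diagram. On the minimal diagrams of 2-braid knots, that algorithm cannot do better [2]. Sharper bounds are known for special families, such as twist knots [1] and torus knots [6]. In terms of the arc index, (1) gives only $p=O(\alpha^2)$, and I know of no better general bound.

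We improve both estimates. Logarithms are to base 2.

**Theorem A.** *Every nontrivial knot satisfies*
$$p(K)\le 2\left\lfloor \tfrac{11}{12}c(K)\right\rfloor+1\le \tfrac{11}{6}c(K)+1,\qquad\text{and hence}\qquad \ddot u(K)\le\tfrac{11}{6}c(K).$$

This implies (1), and is strictly stronger whenever $c(K)\ge13$.

The second bound also covers links. Pulling the top strand off a petal projection gives a *pre-petal projection*. A *multi-petal projection* of a link is an übercrossing projection whose components are pre-petal projections lying in disjoint double sectors at the crossing. This is the usual version of petal projections for links ([1, Corollary 2.2], [4]). Let $\hat p(L)$ be the least number of strands through the crossing of such a projection. For a nontrivial knot, $\hat p=p-1$.

**Theorem B.** *If a link $L$ has arc index $n$, and $r=\lceil\log 2n\rceil$, then $\hat p(L)\le 2nr(r+1)$. In particular, every nontrivial knot satisfies*
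$$\alpha(K)\le p(K)\le 2\alpha(K)\,\bigl(\log\alpha(K)+3\bigr)^2 .$$

So the arc index determines the petal number of every knot up to a squared logarithm. For links, the exponent 2 is optimal.

**Theorem C.** *There is a constant $c_0>0$ such that for all large $n$ some link $L$ with $\alpha(L)\le n$ has*
$$\hat p(L)\ge c_0\,\frac{n\log^2 n}{(\log\log n)^3}.$$

I do not claim that $11/6$ is optimal. Alternating knots show that the best constant is at least 1 [1]. Theorem C is proved only for links with many components, not for knots.

## 2. Separating curves

Orient a link diagram, order its components, and choose a base point on each. Traversing the components in turn gives each point a *time*. A crossing is *ascending* if its later strand is on top, and *descending* otherwise. The following lemma is the construction of [1], in the form used in [3].

**Lemma 1.**

(a) *Suppose a simple closed curve in $S^2$ meets a knot diagram transversally in $N$ points, including the base point, and separates the ascending from the descending crossings. Then $p(K)\le N-1$.*

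(b) *Suppose a link diagram in the $(x,z)$-plane has its ascending crossings in $x>0$ and its descending crossings in $x<0$. Suppose that every component crosses the $z$-axis and has its base point as its unique rightmost point. If the diagram meets the axis transversally in $N$ points, then $\hat p(L)\le N$.*

*Proof.* Lift the point $(x,z)$ at time $t$ to $(x,y,z)=(x,\lambda(t)x,z)$, where larger $y$ means "over". Take $\lambda$ to increase from 0 to 1, strictly except on short intervals around the zeros of $x$, where it is constant. This realizes every crossing correctly. The projection of the lift to the $(x,y)$-plane is injective away from the origin, and it passes straight through the origin with increasing slopes.

For (b), close each component by the segment over its base point. In the $(x,y)$-plane this segment completes the nesting loop of a pre-petal projection.

For (a), first send the base point to infinity, so that the curve becomes the $z$-axis and the ascending side is $x>0$. Truncate the two ends of the diagram at $x=\pm R$ and lift. Join the lifted ends at large $z$ by an arc whose $(x,y)$-projection is a segment. This segment lies in an unused sector, so we obtain a petal projection with $N-1$ strands. ∎

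## 3. Proof of Theorem A

We choose a curve that deliberately leaves some crossings on the wrong side. Each such crossing saves four intersection points and is repaired by a finger move that costs two. The main difficulty is to keep the curve connected.

Set $p(\text{unknot})=1$. We show by induction on $c$ that a knot with a $c$-crossing diagram $D\subset S^2$ has $p-1\le 11c/6$. Since $p$ is odd, this gives the theorem.

If some circle meets $D$ in two points and has crossings on both sides, apply induction and subadditivity. So assume that there is no such circle and that the knot is nontrivial. Then $D$ is a 4-regular plane graph with $c\ge3$ vertices and $2c$ edges. Its edge cuts are even, so it is **4-edge-connected**. In particular it has no loops or cut vertices, and every face is bounded by a cycle.

Put the base point on an edge $e_0$ that is an overpass at one end and an underpass at the other. Colour each crossing by its type, ascending or descending. The two ends of $e_0$ have the same colour.

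### 3.1. Good colourings

Consider any 2-colouring of the crossings, together with a set $S$ of monochromatic edges. Call an edge *marked* if it is bichromatic or lies in $S$. Call the colouring *good* if no cycle of unmarked edges has marked edges on both sides. The next construction follows [3].

**Lemma 2.** *For a good colouring there is a simple closed curve that crosses each bichromatic edge once, each edge of $S$ twice, and no other edge. It separates the two colours.*

*Proof.* By the duality between cycles and minimal cuts, the duals of the marked edges form a connected graph.

Put one point on each bichromatic edge and two on each edge of $S$. Every face has an even number of points on its boundary. Join them by disjoint arcs in the faces, so as to form as few closed curves as possible. If a face met two of these curves, a band in that face would merge two curves. So each face meets at most one curve, and connectedness shows that there is only one.

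The ends of an edge lie on opposite sides of this curve exactly when the edge is bichromatic. ∎

### 3.2. The choice of $S$

A *cluster* is a component, with at least two vertices, of the monochromatic subgraph of the original colouring. For a cluster $X$, let $n_X$ and $e_X$ count its vertices and edges. Let $b_X$ count the bichromatic edges meeting it.

**Lemma 3.** *There are sets $S_X$ of edges of the clusters $X$ such that the original colouring is good for $S=\{e_0\}\cup\bigcup_X S_X$, and the numbers $\sigma_X=e_X-2|S_X|$ satisfy*
$$e_X+b_X+\min(2n_X-2,\ b_X)\le 12\,\sigma_X. \tag{2}$$

*Proof.* Fix $X$. Call a face of the plane graph $X$ a *hole* if it contains a crossing, and *plain* otherwise. Plain faces are faces of $D$. Suppose there are $h$ holes and $P$ plain faces. Both colours occur, because the knot is nontrivial, so $h\ge1$. Edge-connectivity gives $b_X\ge4h$.

At least half of the plain faces lie in one checkerboard class of $D$. Sharing a crossing makes these faces into a loopless planar graph. By the four colour theorem, there are $u\ge P/8$ plain faces with pairwise disjoint closures. Discard them.

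The complement of disjoint closed discs in the sphere is connected. So the retained faces span a connected subgraph of the dual of $X$. Let $S_X$ be dual to a spanning tree of this subgraph. Then
$$|S_X|=h+P-u-1\le 7u+h-1 .$$

An unmarked cycle lies in some cluster $X$ and avoids $S_X$. Hence all retained faces of $X$ lie on one side of it. Every edge of $D$ borders a retained face of $X$ or lies in a hole of $X$. So all marked edges lie on that side, and the colouring is good.

If $X$ is a tree, then $S_X=\emptyset$ and $b_X=2e_X+4$. Inequality (2) then reads $5e_X+4\le12e_X$, which holds.

Otherwise $h\ge2$ or $u\ge1$. Euler's formula and $4n_X=2e_X+b_X$ give $e_X=2(h+P)-4+b_X/2$. Hence $\sigma_X=b_X/2-2+2u$, and
$$12\sigma_X-e_X-2b_X=\tfrac72b_X-22+22u-2|S_X|\ \ge\ 12h+8u-20\ \ge\ 0.\qquad∎$$

Fix this $S$ from now on, and put $\sigma=\sum_X\sigma_X$.

### 3.3. A greedy procedure

A *singleton* is a crossing whose four edges are bichromatic in the current colouring. *Flipping* a singleton changes its colour, without changing the diagram. This unmarks its four edges and affects no other edge.

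We maintain a set of *free* crossings, initially all the singletons. An edge is *live* if both its ends are free. While a live edge exists, do the following.

1. Let $v_1v_2$ be the first live edge along the knot from the base point. The preceding edge $v_0v_1$, which may be $e_0$, is not live. So $v_0$ is not free.
2. Let $\tau$ be a time on the edge $v_1v_2$. For an end $x$ of this edge, let $t_x$ be the time of the other strand at $x$. Name the two ends $v$ and $u$ so that
$$t_u\text{ does not lie between }\tau\text{ and }t_v. \tag{3}$$
At least one of the two namings has this property. Follow the strand from $v$ through $u$ to the next crossing, and call that crossing $w$.
3. If flipping $v$ keeps the colouring good, flip it. Remove $v$, all its neighbours, and $w$ from the free set.
4. Otherwise, declare $v$ *blocked* and remove only $v$ from the free set.

Free crossings are always singletons, and only free crossings are flipped.

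In step 2 we have $w\ne v$. Otherwise the edges $vu$ and $uw$ would form a cycle with one further half-edge of $u$ on each side. Each side would then receive at most three half-edges from the cycle. By edge-connectivity neither side would contain a crossing, contradicting $c\ge3$.

Suppose the procedure makes $k$ flips and blocks $y$ crossings.

**Lemma 4.** $p(K)\le 2c+1-(\sigma+2k)$.

*Proof.* Apply Lemma 2 to the final colouring. Since $e_0\in S$, we may take the curve $C$ to pass through the base point. The number of its intersections with $D$ is
$$2c-\sum_X e_X-4k+2|S|\ \le\ 2c+2-\sigma-4k .$$
Only the $k$ flipped crossings lie on the wrong side of $C$.

Consider a flip, with its crossings $v,u,w$. Neither $u$ nor $w$ is flipped afterwards. So the edge $vu$ misses $C$, and the edge $uw$ meets $C$ once. Let $\gamma$ be the arc of $D$ from $v$ through $u$ to this point of $C$. The arcs $\gamma$ of different flips are disjoint, because all of $v,u,w$ cease to be free at the flip.

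Near $\gamma$ there are three strands: the strand $H$ along $\gamma$, the other strand $G$ at $v$, and the other strand $F$ at $u$. Suppose $u$ is ascending, so that $v$ is descending. In the other case, reverse all heights below.

Order the three strands by time, latest on top, and then interchange $G$ and $H$. By (3) these two are adjacent in the time order, so their positions relative to $F$ do not change. The resulting heights agree with the diagram at both $u$ and $v$.

Keeping each strand at its height, push a thin finger of $G$ along $\gamma$ until it just passes $C$. This is an isotopy. It carries the crossing $v$ to the descending side. It also creates two crossings of $G$ with $F$ next to $u$. These are ascending and lie on the ascending side. The finger adds two intersections with $C$. (Related finger moves appear in [5].)

After all $k$ finger moves, Lemma 1(a) applies with $N\le 2c+2-\sigma-2k$. ∎

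### 3.4. Counting

**Lemma 5.** *Blocking a crossing destroys at most two live edges, and*
$$2y\le 8k+\sum_X\min(2n_X-2,\ b_X).$$

*Proof.* During the procedure, maintain a maximal forest of unmarked edges, whose vertex set is the set of all crossings. Each flip adds at most four edges to the forest, all originally bichromatic.

A *stub* of a tree $T$ of the forest is a half-edge at a vertex of $T$ that does not belong to the forest. A tree with $n$ vertices has $2n+2$ stubs, cyclically ordered around it.

**Claim.** When $v$ is blocked, two of its edges end in stubs of a single tree $T$. Each of the two intervals between these stubs contains at least two further stubs.

Let $\mathcal M$ be the set of marked edges not incident with $v$. Consider the graph formed by the unmarked edges and the four edges at $v$. Each mod 2 cycle of this graph divides the sphere into two colour classes. Those cycles for which $\mathcal M$ lies in one class form a subspace. This subspace contains all unmarked cycles. It is proper, because flipping $v$ would destroy goodness.

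The cycle space is spanned by the unmarked cycles and by the cycles that consist of two edges at $v$ and a path in a tree $T$. So some cycle of the second kind has edges of $\mathcal M$ on both sides.

Take either side. Suppose it contains crossings outside $T$. At least four edges leave the set of those crossings. At most two of them end at $v$, and the others end in stubs of $T$ on that side. If the side contains no such crossing, then an edge of $\mathcal M$ on that side has both ends in $T$, which again gives two stubs. This proves the claim.

In particular, $T$ has at least six stubs, so it has at least two vertices. Its vertices are therefore not singletons, and $v$ has at most two live edges.

Neither $v$ nor any vertex of $T$ is flipped later, so the two chosen stubs remain stubs. Joining another tree to $T$ replaces one stub by at least three consecutive stubs. Hence the claim remains true for the final forest.

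Let $T$ be a final tree with $n$ vertices, to which $y_T\ge1$ blocked crossings are attached in this way. Their pairs of stubs are disjoint and, by planarity, non-crossing. So the pairs cut off two disjoint intervals containing no chosen stub, and each interval contains at least two stubs. Thus $2y_T+4\le 2n+2$.

Also $2y_T\le\beta(T)$, where $\beta(T)$ counts the stubs of $T$ on originally bichromatic edges. Therefore
$$2y\le\sum_T\mu(T),\qquad\text{where}\quad \mu(T)=\min(2n-2,\ \beta(T)).$$

For the initial forest, $\sum_T\mu(T)\le\sum_X\min(2n_X-2,b_X)$. It remains to show that joining two trees $T_1,T_2$ by an originally bichromatic edge raises this sum by at most 2. This is clear if $\mu(T_i)=2n_i-2$ for both trees. Otherwise, say $\mu(T_1)=\beta(T_1)$. Since $\beta\le\mu+4$ always holds, the new tree has
$$\mu\le\beta(T_1)+\beta(T_2)-2\le\mu(T_1)+\mu(T_2)+2 .$$
There are at most $4k$ joins, which proves the lemma. ∎

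**Lemma 6.** *A flip destroys at most 15 live edges.*

*Proof.* Every destroyed edge is incident with a free neighbour of $v$ or with $w$.

If $v=v_2$, then $w=v_0$ is not free. At most 16 edges meet the neighbours of $v$, and one of them, $uw$, is not live.

If $v=v_1$, then $v_0$ is a neighbour of $v$ that is not free. At most 12 edges meet the free neighbours of $v$. These include $uw$, so $w$ contributes at most three more. ∎

Initially, at most $\sum_X(e_X+b_X)$ edges are not live. At the end no edge is live. Lemmas 5 and 6 and inequality (2) give
$$2c\le\sum_X(e_X+b_X)+15k+2y\le 12\sigma+23k\le12(\sigma+2k).$$
So $\sigma+2k\ge c/6$, and Lemma 4 gives $p(K)\le 11c/6+1$. This proves Theorem A. ∎

## 4. Proof of Theorem B

**A plat diagram.** Take an arc presentation with $n$ arcs, and rotate its pages into a narrow wedge. In projection, the arcs hang below the binding, stacked at different heights. Each binding point becomes a cap joining two arc ends.

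Give the left and right ends of the $i$-th lowest arc the heights $2i-1$ and $2i$. Each arc can be redrawn freely in its own layer. So we obtain a diagram of $L$ from the caps, followed by a braid on $2n$ strands, followed by $n$ cups. The braid may be any braid that sorts the heights into increasing order by crossing only inverted pairs, with the higher strand on top.

**Sorting.** A *round* simultaneously exchanges disjoint pairs of adjacent blocks, $UV\to VU$, where every height in $U$ exceeds every height in $V$. We use the standard divide-and-conquer method of sorting by block moves (compare [8]).

Given a threshold, a sequence of length at most $2^r$ can be partitioned into its low entries followed by its high entries in $r$ rounds. To do so, partition its two halves in parallel, obtaining (low, high, low, high), and then exchange the two middle blocks.

Partition at the median and recurse on both parts in parallel. This sorts the $2n$ heights in $r+(r-1)+\dots+1=r(r+1)/2$ rounds.

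**Redrawing a round.** Choose the base points on caps, so that the strands of the braid are linearly ordered by time. Replace each exchange of $U$ over $V$ by four steps.

1. Sort $U$ and $V$ separately into increasing time order, by braids in which the later strand is always on top.
2. Move the strands of $U$ to the right over those of $V$, until the two blocks are merged in increasing time order.
3. Continue moving $U$ over $V$, until the blocks are exchanged.
4. Apply to $U$ and $V$ the inverses of the braids in step 1.

Braids within the blocks slide through the crossing of the two cables. So steps 1 and 4 cancel, and the link is unchanged.

All crossings in steps 1, 2 and 4 are ascending, and all crossings in step 3 are descending. Perform the exchanges of a round in parallel. Then the descending crossings are exactly the crossings in $r(r+1)/2$ horizontal slabs of the braid.

Draw the diagram in $x>0$, except that the whole braid makes a detour into $x<0$ for each of these slabs. Each detour meets the axis $4n$ times. Finally, pull the base points far to the right along disjoint fingers above the diagram. Lemma 1(b) gives $\hat p(L)\le2nr(r+1)$.

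The bound for knots follows from $p=\hat p+1$ and $r<\log n+2$. ∎

## 5. Proof of Theorem C

We show that a short multi-petal projection makes a signed linking matrix close to a matrix of low rank. We then construct links for which this is impossible, whatever the order of their sectors.

Write $a\gtrsim b$ if $a$ is at least a positive absolute constant times $b$. Let $H$ denote Shannon entropy.

### 5.1. Linking numbers

Orient a multi-petal projection, and measure angles in $[0,\pi)$ from the boundary of a sector. This orders the components linearly. Let $s_0(x,y)\in\{0,\pm1\}$ be the sign function of this order.

**Lemma 7.** *Let $G$ be a set of components, each passing through the crossing at most $r$ times, where $r\ge1$. Let $T$ be the matrix on $G$ with entries $s_0(x,y)\operatorname{lk}(x,y)$ and zero diagonal. For every integer $1\le d\le|G|$ we can write $T=A+E$, where $\operatorname{rank}A\le d$, all entries of $|E|$ are at most $r^2$, and all row and column averages of $|E|$ are at most $r^2/d$.*

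*Proof.* Let strand $a$ have height $z_a$ and direction $\varepsilon_a(\cos\theta_a,\sin\theta_a)$, where $\varepsilon_a=\pm1$ and $\theta_a\in[0,\pi)$. Perturb the multi-crossing, so that every two strands cross once. Summing the crossing signs gives
$$T(x,y)=-\tfrac12\sum_{a\in x,\ b\in y}\varepsilon_a\varepsilon_b\operatorname{sgn}(z_a-z_b).$$

Divide the strands of $G$ by height into $d$ intervals, each containing at most $2r|G|/d$ strands. Let $A$ collect the terms in which $a$ and $b$ lie in different intervals. In these terms $\operatorname{sgn}(z_a-z_b)$ depends only on the two intervals, so $\operatorname{rank}A\le d$. The remaining terms satisfy the stated bounds. ∎

### 5.2. A matrix that is far from low rank

The next statement is a form of matrix rigidity in Valiant's sense. The use of boxes of equal measure and different shapes comes from Roth's method in discrepancy theory. The use of conditionally independent copies is a standard entropy device.

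**Proposition 8.** *There is an absolute constant $\eta>0$ such that the following holds for all large $\ell$ divisible by 4. Let $G$ be a finite set with uniform probability measure $\mu$. Let $X=(X_0,X_1,X_2):G\to\{0,\dots,2^\ell-1\}^3$ satisfy $H(X)\ge(3-\eta)\ell$, and put*
$$P(x,y)=\prod_{j=0}^2\operatorname{sgn}\bigl(X_j(x)-X_j(y)\bigr).$$
*Suppose that for every integer $1\le d\le2^\ell$ we can write $P=A+E$, where $\operatorname{rank}A\le d$, all entries of $|E|$ are at most $\rho$, and all row and column averages of $|E|$ are at most $\rho/d$. Then $\rho\gtrsim\ell^4/\log^6\ell$.*

*Proof.* We may assume $\rho\le\ell^4$. Put $g=\lceil80\log\ell\rceil$.

A *shape* is a triple $a\in\{0,\dots,\ell/4-1\}^3$. A *box* $R\subset G$ of shape $a$ is obtained by fixing the first $a_j$ binary digits of each $X_j$. Boxes are labelled by their shapes, and each point lies in at most $\ell^3$ boxes.

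A *slice* of $R$ is obtained by fixing $g$ further digits of one coordinate. Let $R^\circ$ be the set of points of $R$ whose three slices all have measure at most $2^{-g/2}\mu(R)$.

**Step 1: random cubes.** Fix a shape $a$, and let $(Y_0,Y_1,Y_2)$ have the law of $X$. For $j=0,1,2$ in turn, let $W_j$ be the tuple of all variables constructed so far, other than $Y_j$. Let $Y_j'$ be a conditionally independent copy of $Y_j$, given $W_j$ and the first $a_j$ digits of $Y_j$.

The pairs $(Y_j',W_j)$ and $(Y_j,W_j)$ have the same law. So each of the eight *corners* in $\prod_j\{Y_j,Y_j'\}$ has the law of $X$. All the corners belong to one box $R$.

The *deficiency* of a tuple is its number of binary digits minus its entropy, with the prefix shared by $Y_j$ and $Y_j'$ counted once. Initially it is at most $\eta\ell$. If it equals $\delta$ just before $Y_j'$ is added, then $H(Y_j\mid W_j)\ge\ell-\delta$. So $Y_j'$ adds $\ell-a_j$ digits and at least $\ell-a_j-\delta$ entropy, and the deficiency at most doubles. Therefore
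$$H(Y_j\mid W_j)\ge\ell-4\eta\ell\qquad(j=0,1,2).$$

Now choose $a$ uniformly at random. The law of $(Y_j,W_j)$ does not depend on $a_j$. So the chain rule gives, for $1\le i\le g$,
$$\mathbb E_a\,H\bigl(\text{digits }a_j+1,\dots,a_j+i\text{ of }Y_j\ \big|\ \text{first }a_j\text{ digits of }Y_j,\ W_j\bigr)\ge(1-16\eta)\,i. \tag{4}$$

Let $Q_j,Q_j'\in\{0,1,2,3\}$ be the next two digits of $Y_j$ and $Y_j'$ after their common prefix. Apply (4) with $i=2$, together with Pinsker's inequality. Given that prefix and $W_j$, the pair $(Q_j,Q_j')$ is on average within total variation distance $O(\sqrt\eta)$ of uniform. These conditioning data determine $R$ and all the earlier pairs. Hence the law of all six variables $Q_j,Q_j'$ given $R$ is on average within $O(\sqrt\eta)$ of uniform.

Next, suppose a law on $g$ digits has mass $\theta$ on atoms larger than $2^{-g/2}$. Then its entropy is at most $g+1-\theta g/2$. So (4) with $i=g$ shows that the average of $\mu(R\setminus R^\circ)/\mu(R)$ is $O(\eta+1/g)$.

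Finally, there are at most $2^{3\ell/4}$ boxes of each shape. So for small fixed $\eta$ and large $\ell$, the random box $R$ has the following three properties with probability at least $1/2$:

1. Each of the $4^6$ values of $(Q_j,Q_j')_{j=0,1,2}$ has probability at least $4^{-7}$, given $R$.
2. $\mu(R\setminus R^\circ)\le4^{-9}\mu(R)$.
3. $\mu(R)\ge2^{-4\ell/5}$.

**Step 2: a nearly disjoint family.** The measures of the boxes with these properties sum to at least $\ell^3/128$. Apply the pigeonhole principle to their shapes modulo $g$ and to their measures. We obtain a family $\mathcal R$ of $J$ such boxes, with shapes congruent modulo $g$ and measures in $[t,\frac32t]$, where $t\ge2^{-4\ell/5}$ and
$$\ell^3\ \ge\ Jt\ \gtrsim\ \ell^2/g^3. \tag{5}$$

Distinct boxes $R,R'\in\mathcal R$ satisfy
$$\mu(R^\circ\cap R')\le 2\ell^{-40}t. \tag{6}$$
To see this, suppose that they meet, so that their shapes differ. If $R'$ is finer than $R$ in some coordinate, then $R\cap R'$ lies in one slice of $R$, and (6) follows. Otherwise $R$ lies in a slice of $R'$. That slice has relative measure at least $2/3$, contradicting property 2.

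**Step 3: test functions.** For $R\in\mathcal R$, consider the random cube of the same shape. Let $\mathcal E_R$ be the event that all corners lie in $X(R^\circ)$ and that $Q_j=0$, $Q_j'=3$ for all $j$. Properties 1 and 2 give
$$\Pr(\mathcal E_R)\ge(4^{-7}-8\cdot4^{-9})\mu(R)\gtrsim t.$$

Define a function $\psi_R$ on $G$, depending only on $X$, by requiring that for all $f$
$$\int f(X)\,\psi_R\,d\mu=\mathbb E\Bigl[1_{\mathcal E_R}\sum_{\text{corners }\omega}(-1)^{\text{number of primed coordinates of }\omega}f(\omega)\Bigr].$$
Each corner has the law of $X$, so $|\psi_R|\le8$. Also $\psi_R$ is supported in $R^\circ$. We have
$$\int P(x,y)\psi_R(y)\,d\mu(y)=\mathbb E\Bigl[1_{\mathcal E_R}\prod_j\bigl(\operatorname{sgn}(X_j(x)-Y_j)-\operatorname{sgn}(X_j(x)-Y_j')\bigr)\Bigr].$$
This function of $x$ takes values in $[0,12t]$ and vanishes outside $R$. It equals $8\Pr(\mathcal E_R)$ when all three coordinates of $x$ lie in the second quarter of their range in $R$. By property 1, these points have measure at least $4^{-4}\mu(R)$.

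For a matrix $F$ on $G$, define the $J\times J$ matrix
$$\widehat F(R,R')=t^{-2}\int_{R^\circ}\int_G F(x,y)\,\psi_{R'}(y)\,d\mu(y)\,d\mu(x).$$
Then $\widehat P(R,R)\gtrsim1$ and $0\le\widehat P(R,R')\le12\mu(R^\circ\cap R')/t$.

Let $\Delta$ be the diagonal part of $\widehat P$. The matrix $\widehat P-\Delta$ has row sums $O(\ell^3)$ and, by (6), entries $O(\ell^{-40})$. So its squared Frobenius norm is $o(J)$ as $\ell\to\infty$.

**Step 4: the error term.** Take the decomposition $P=A+E$ with $d=\lfloor J/2\rfloor$. By (5), we have $d\le2^\ell$ and $dt\ge1$. Put
$$e(R,R')=t^{-2}\iint_{R^\circ\times R'^\circ}|E|\,d\mu\,d\mu .$$
Then $|\widehat E|\le8e$ entrywise. Every row and column sum of $e$ is at most $\frac32\ell^3\rho/(dt)\le\ell^8$.

Call a pair $(R,R')$ *heavy* if $e(R,R')\ge\ell^{-9}$. The squares of the other entries of $e$ sum to at most $J/\ell$. Every row and every column contains at most $\ell^{17}$ heavy pairs.

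Consider the rectangle $R^\circ\times R'^\circ$ of a heavy pair. Each $x\in R^\circ$ lies in the first factor of at most $\ell^{20}$ heavy rectangles. By (6), those whose second box differs from $R'$ cover measure at most $2\ell^{-20}t$ of $R'^\circ$. The same holds with the two factors exchanged.

So the other heavy rectangles cover a part of $R^\circ\times R'^\circ$ of measure at most $6\ell^{-20}t^2$. Since $|E|\le\ell^4$, this part contributes at most $6\ell^{-16}<\frac12e(R,R')$ to $e(R,R')$. The uncovered parts of the heavy rectangles are disjoint. Hence
$$\sum_{\text{heavy}}e(R,R')\le2t^{-2}\iint|E|\,d\mu\,d\mu\le\frac{2\rho}{dt^2}.$$

**Step 5: conclusion.** We have $\operatorname{rank}\widehat A\le J/2$, and the diagonal entries of $\Delta$ are $\gtrsim1$. So the trace norm of $\Delta-\widehat A$ is $\gtrsim J$.

On the other hand, $\Delta-\widehat A=\widehat E-(\widehat P-\Delta)$. The trace norm of a $J\times J$ matrix is at most the sum of the absolute values of its entries. It is also at most $\sqrt J$ times the Frobenius norm. Use the first bound for the heavy entries of $\widehat E$, and the second for everything else. This gives
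$$o(J)+\frac{16\rho}{dt^2}\ \gtrsim\ J .$$
Therefore $\rho\gtrsim(Jt)^2\gtrsim\ell^4/g^6$. ∎

### 5.3. The links

Put $M=2^\ell$, $q=M^4$, $m=q^2$ and $k=\lceil60/\eta\rceil$. Let $\Omega=\mathbb F_q^2$, and fix $k$ directions in this plane. A *line* will mean an affine line in one of these directions.

For each line $\Lambda$ and each point $x\in\Lambda$, choose labels $X_1^\Lambda(x),X_2^\Lambda(x)\in\{0,\dots,M-1\}$, all independently and uniformly. We show that for large $\ell$ the following both hold with positive probability.

- **(i)** On each line, each of the two labels takes each value at most $2q/M$ times.
- **(ii)** For every linear order on $\Omega$ and every $\Omega'\subset\Omega$ with $|\Omega'|\ge3m/4$, some line $\Lambda$ contains a set $G\subset\Omega'$ of size $q/2$ on which $H(X_0,X_1^\Lambda,X_2^\Lambda)\ge(3-\eta)\ell$. Here $X_0$ numbers the $M$ equal consecutive blocks of $G$ in the given order.

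By Chernoff's bound, (i) fails with probability at most $2kqMe^{-q/(3M)}=o(1)$.

For (ii), fix the order and $\Omega'$. At least $kq/2$ lines contain at least $q/2$ points of $\Omega'$. On each of them, let $G$ consist of the first $q/2$ such points. Then $H(X_0)=\ell$.

There are at most $q^{M^3}$ possible joint distributions of $(X_0,X_1,X_2)$ on $G$. By the multinomial bound, each arises from at most $2^{|G|H(X_1,X_2\mid X_0)}$ of the $2^{2\ell|G|}$ labellings of $G$. So one line fails with probability at most
$$q^{M^3}2^{-\eta\ell q/2}\le2^{-\eta\ell q/3}.$$
The lines are independent, so all of them fail with probability at most $2^{-k\eta\ell m/6}\le2^{-10\ell m}$. There are at most $m!\,2^m\le2^{9\ell m}$ choices of the order and of $\Omega'$. So (ii) also fails with probability $o(1)$.

Fix labels satisfying (i) and (ii). On each line, break ties arbitrarily to obtain two linear orders, with sign functions $s_1$ and $s_2$.

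Call a braid *layered* if each strand has its own constant height. Form a pure braid with strands indexed by $\Omega$ by concatenating, for each of the $k$ directions, four layered braids:

1. A braid that arranges the strands in blocks, one for each line of that direction, each block in the order $s_1$.
2. A braid that reverses each block, with heights given by $s_2$.
3. A braid that reverses each block again, with the opposite heights.
4. The inverse of the first braid.

Let $L$ be the closure of this braid. The first and fourth factors make opposite contributions to linking numbers. Two strands in the same block cross with the same sign in the second and third factors. Two points of $\Omega$ lie on at most one line. Hence, with one overall sign,
$$\operatorname{lk}(x,y)=\pm s_1(x,y)s_2(x,y)\qquad\text{for distinct }x,y\text{ on a line}. \tag{7}$$

To bound $\alpha(L)$, append one trivial factor, so that the factors are bounded by $4k+2$ horizontal levels. Draw a simple closed curve that snakes back and forth along these levels and avoids the closing arcs. It meets the diagram in $(4k+2)m$ points. On each side of it, the diagram consists of simple arcs stacked at different heights. Rotating these arcs into separate pages gives an arc presentation with this curve as binding, as in [7]. Thus $\alpha(L)\le(4k+2)m$.

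Now take a multi-petal projection of $L$ with $N$ strands, and put $r=4N/m$. At least $3m/4$ components pass through the crossing at most $r$ times. Apply (ii) to this set of components and to the order of the sectors, obtaining $G$.

By (7), the matrix $\pm T$ of Lemma 7 agrees with the matrix $P$ of Proposition 8, except at pairs tied in some $X_j$. At such pairs the two matrices differ by at most 1. By (i), such pairs form at most a fraction $9/M$ of each row and column. So Proposition 8 applies with $\rho=r^2+9$, and
$$N=\tfrac14\,rm\ \gtrsim\ m\,\ell^2/\log^3\ell .$$

Given a large $n$, choose the largest $\ell$ divisible by 4 with $(4k+2)2^{8\ell}\le n$. Then $\alpha(L)\le n$, $m\gtrsim n$ and $\ell=\Theta(\log n)$. This proves Theorem C. ∎
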